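\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem*{thmKA}{Theorem (Kawamata, Ambro)}
\theoremstyle{definition}
\newtheorem{exam}[subsection]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\oo}{\mathscr O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Traces of holomorphic forms on log Calabi-Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that the Albanese morphism of a klt log Calabi-Yau variety is a homogeneous fibration, split by an isogeny from the connected automorphism group. The vector fields that move the fibres are traces of holomorphic forms on a nonsingular cover.
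\end{abstract}

\section{Introduction}
Calabi \cite{cal} discovered that the Albanese map of a compact Ricci-flat K\"ahler manifold is a fibre bundle. The following version for singular varieties is due to Kawamata \cite[Section 8]{ka} for canonical singularities and $\Delta=0$, and to Ambro \cite[Theorem 0.1]{am} in general.

\begin{thmKA}
Let $(X,\Delta)$ be a complex projective klt pair with $K_X+\Delta\equiv0$. Then $K_X+\Delta\sim_\Q0$. The Albanese morphism $f\colon X\to A$ is onto, its fibres are connected, and $(X,\Delta)$ becomes a product over a finite \'etale cover of $A$.
\end{thmKA}

Both authors work with variations of Hodge structure. Starting from $K_X+\Delta\sim_\Q0$, Xu found a shorter route, which also identifies the cover.

\begin{thm}[{Xu \cite[Theorems 1.1 and 4.5]{xu}}]\label{result}
If $(X,\Delta)$ is a complex projective klt pair with $K_X+\Delta\sim_\Q0$, then its Albanese morphism $f\colon X\to A$ is a homogeneous fibration. The group $B=\Aut^0(X,\lceil\Delta\rceil)$ is an abelian variety, $A=B/G$ with $G$ finite, and for $F=f^{-1}(0)$ one has
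$$
B\times_AX\cong B\times F,\qquad X\cong B\times^GF.
$$
\end{thm}

Xu computes the whole space of logarithmic vector fields. This takes Hodge duality on klt spaces \cite{gkp}, the eigensheaves of differential forms on a cyclic cover, the lifting of vector fields to an equivariant resolution, and Kawamata-Viehweg vanishing. He then shows that $B$ is an abelian variety by the structure theory of algebraic groups and Rosenlicht's cross section theorem, and obtains the fibration from the theorem of Nishi, Matsumura and Brion. Later approaches use singular Ricci-flat metrics when $\Delta=0$ (\cite{cggn}, \cite[Theorem 4.5]{gu}), or positivity of direct images and numerically flat bundles, which also apply when $-(K_X+\Delta)$ is only nef \cite{cao,pz,mw,zh,lx}.

The proof in this paper needs none of these steps. Take any nonsingular projective variety $Y$, generically finite over $X$, on which a trivializing log pluricanonical form has a root $\omega$. For a holomorphic form $\eta$ of degree $\dim X-1$ on $Y$, the formula
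$$
h\longmapsto \Tr_{Y/X}\Bigl(\frac{dh\wedge\eta}{\omega}\Bigr)
$$
defines a vector field on $X$ tangent to $\Delta$. This is checked in codimension one, so the singularities of $X$ play no role. Serre duality and Hodge symmetry on the manifold $Y$ show that these fields induce all infinitesimal translations of $A$. Thus $B$ maps onto $A$. On the other hand $B$ preserves a finite measure, which forces $\dim B\leq\dim A$. So $B\to A$ is an isogeny, and the rest is formal. With coefficients in a flat line bundle, the same argument proves the entire theorem of Kawamata and Ambro, including the assertion $K_X+\Delta\sim_\Q0$ that \cite{xu} takes as its hypothesis.

Several ideas are borrowed. The plan of pairing one-forms with vector fields by Hodge theory on a root cover is Xu's; see also \cite{gkp} for the case without boundary. The cover appears in \cite{ka,am}, and the direct summand in Lemma \ref{trace}(1) is familiar from the theory of cyclic covers \cite[Section 3]{ev}. Lemma \ref{split} is standard, and the limit argument in Lemma \ref{bound} is Furstenberg's \cite{fu}. The simplification lies in pushing forms down by the trace, and in proving two inequalities in place of an isomorphism. As a result, no vector field has to be lifted and no higher direct image has to be computed.

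Section 2 fixes notation and lists the standard facts we use. Section 3 contains two lemmas on the action of $B$. In Section 4 we construct the vector fields and prove Theorem \ref{main}, the precise form of Theorem \ref{result}. Section 5 treats numerically trivial $K_X+\Delta$ and illustrates the role of the hypotheses.

\section{Preliminaries}
\subsection{Notations}
The ground field is $\C$. Throughout, $(X,\Delta)$ is a projective klt pair in the sense of \cite{km}, with $X$ normal and $\Delta$ an effective $\Q$-divisor. We put
$$
n=\dim X\geq1,\qquad q=h^1(X,\oo_X),\qquad X^\circ=X_{\mathrm{reg}}\setminus\Supp\Delta.
$$
Until Section 5 we assume $K_X+\Delta\sim_\Q0$.

A morphism $f\colon X\to A$ to an abelian variety is a \emph{homogeneous fibration} if $f_*\oo_X=\oo_A$ and every translation of $A$ lifts to an automorphism of $X$. If a finite subgroup $G$ of an algebraic group $B$ acts on $F$, then $B\times^GF$ denotes the quotient of $B\times F$ by the action $g(b,x)=(bg^{-1},gx)$.

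From Hodge theory we need one classical fact, the combination of Serre duality with $H^{0,n-1}=\overline{H^{n-1,0}}$ (see \cite[Chapter 0]{gh}).
\begin{itemize}
\item[(H)] Let $Y$ be a nonsingular projective variety of dimension $n$, and let $\xi$ be a $\bar\partial$-closed $(n,1)$-form with nonzero class in $H^1(Y,\Omega^n_Y)$. Then $\int_Y\xi\wedge\bar\eta\neq0$ for some $\eta\in H^0(Y,\Omega_Y^{n-1})$.
\end{itemize}

\subsection{The Albanese morphism and the automorphism group}\label{alb}
As $X$ has rational singularities \cite[Theorem 5.22]{km}, the Albanese morphism of a resolution descends to a morphism $f\colon X\to A$ \cite[Section 8]{ka}. This is how $f$ is defined in \cite{xu}. We use two of its properties: every morphism from $X$ to an abelian variety factors through $f$, and $f^*\colon H^1(A,\oo_A)\to H^1(X,\oo_X)$ is an isomorphism. In particular, $A$ and $\Pic^0(X)$ both have dimension $q$.

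By \cite{mo}, $\Aut(X)$ is a group scheme locally of finite type. Its tangent vectors at the identity are the automorphisms $h\mapsto h+\varepsilon v(h)$ of $\oo_X[\varepsilon]$, where $\varepsilon^2=0$ and $v$ is a derivation of $\oo_X$. Let $B=\Aut^0(X,\lceil\Delta\rceil)$ be the identity component of the stabilizer of the reduced divisor $\lceil\Delta\rceil$. Thus $B$ is a connected algebraic group, and $\Lie B$ consists of the derivations that preserve the ideal of $\lceil\Delta\rceil$. Being connected, $B$ preserves every component of $\Delta$.

The morphism $B\times X\to A$, $(b,x)\mapsto f(bx)-f(x)$, is constant on $\{1\}\times X$. By the rigidity lemma \cite[Section 4]{mu} it does not depend on $x$. Hence there is a homomorphism $\rho\colon B\to A$ such that
\begin{equation}\label{equiv}
f(bx)=\rho(b)+f(x).
\end{equation}
Differentiating at $b=1$, we get
\begin{equation}\label{diff}
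\langle f^*\alpha,v\rangle=\langle\alpha,d\rho(v)\rangle
\qquad\text{for }\alpha\in H^0(A,\Omega^1_A),\ v\in\Lie B.
\end{equation}

\subsection{The canonical measure}\label{measure}
Choose $m>0$ and a rational $m$-canonical form $\sigma$ on $X$ with divisor $-m\Delta$. In local coordinates on $X^\circ$, write $\sigma=u\,(dz)^{\otimes m}$ with $dz=dz_1\wedge\dots\wedge dz_n$. The volume form
$$
\mu=|u|^{2/m}\,i^{n^2}dz\wedge d\bar z
$$
does not depend on the coordinates. We regard it as a measure on $X$, for which proper Zariski closed subsets are null sets.

As is well known, $\mu$ is finite: on a log resolution its density is locally comparable to $\prod|z_j|^{2a_j}$, and the klt condition says that all $a_j>-1$. We scale $\sigma$ so that $\mu(X)=1$. For $b\in B$, the forms $b^*\sigma$ and $\sigma$ have the same divisor, so $b^*\mu$ is a constant multiple of $\mu$. Comparing total masses, we see that \emph{$\mu$ is $B$-invariant}.

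\section{The action of the automorphism group}
We first reduce the theorem to a statement about $\rho$. Let $F$ be the scheme-theoretic fibre $f^{-1}(0)$.

\begin{lem}\label{split}
Assume that $\rho$ is surjective with finite kernel $G$. Then $B$ is an abelian variety, $(b,x)\mapsto(b,bx)$ is an isomorphism $B\times F\to B\times_AX$, and $f$ is identified with the projection $B\times^GF\to B/G$. Moreover, $F$ is a normal variety and $f$ is a homogeneous fibration.
\end{lem}
\begin{proof}
The morphism $\rho$ is an \'etale Galois cover with group $G$. So $B$ is complete, that is, an abelian variety. By \eqref{equiv}, $f$ is surjective, all translations of $A$ lift to $X$, and the automorphism $(b,x)\mapsto(b,bx)$ of $B\times X$ carries the subscheme $B\times F$ onto $B\times_AX$. The latter is an \'etale $G$-cover of $X$, with action $g(b,y)=(bg^{-1},y)$. On $B\times F$ this action reads $g(b,x)=(bg^{-1},gx)$. Hence $X\cong B\times^GF$ over $A=B/G$. Since $B\times F$ is \'etale over $X$, it is normal, and so is $F$.

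Let $F_0$ be a connected component of $F$, with stabilizer $G_0\subset G$. As $X$ is connected, $G$ permutes the components of $F$ transitively. Thus $X\cong B\times^{G_0}F_0$, and $f$ factors through a surjection $X\to B/G_0$. This surjection in turn factors through $f$, by the universal property. Therefore the isogeny $B/G_0\to A$ has a section, which means that $G_0=G$ and $F=F_0$. So $H^0(F,\oo_F)=\C$, and flat base change along $\rho$ gives $f_*\oo_X=\oo_A$.
\end{proof}

The invariant measure bounds the size of $B$.

\begin{lem}\label{bound}
$\dim B\leq q$.
\end{lem}
\begin{proof}
Embed $X$ in $\PP^N$ by the complete linear system of a very ample line bundle $L$. Let $H\subset\mathrm{PGL}_{N+1}$ be the algebraic subgroup preserving $X$ and $\Supp\Delta$. The nonempty fibres of the morphism
$$
B\to\Pic^0(X),\qquad b\mapsto b^*L\otimes L^{-1},
$$
are cosets of the subgroup $\{b: b^*L\cong L\}$, whose elements are induced by elements of $H$. So it suffices to show that $H$ is finite.

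Suppose it is not. Its identity component $H^0$ acts on $X$ through $B$, and so preserves $\mu$. Being affine of positive dimension, $H^0$ is not compact. Hence some sequence $g_k\in H^0$ converges, in the projective space of matrices, to the class of a singular matrix $M\neq0$. The linear subspaces $\PP(\ker M)$ and $\Lambda=\PP(\operatorname{im}M)$ meet $X$ in null sets, because $X$ lies in no hyperplane. For $x\notin\PP(\ker M)$ we have $g_kx\to Mx\in\Lambda$. If $\varphi$ is the Fubini-Study distance to $\Lambda$, then invariance and dominated convergence give
$$
0<\int_X\varphi\,d\mu=\int_X\varphi\circ g_k\,d\mu\longrightarrow0,
$$
which is absurd.
\end{proof}

\section{Proof of the main result}
Write $\sigma=s\beta^{\otimes m}$, where $\beta$ is a rational $n$-form on $X$ and $s\in\C(X)$. Adjoin one $m$-th root of $s$ to $\C(X)$. Let $Y$ be any nonsingular projective model of the resulting field such that $\pi\colon Y\to X$ is a morphism, and let $r=\deg\pi$. The rational $n$-form $\omega=s^{1/m}\pi^*\beta$ satisfies
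$$
\omega^{\otimes m}=\pi^*\sigma,\qquad i^{n^2}\omega\wedge\bar\omega=\pi^*\mu.
$$
Since $\mu$ is finite, $\omega$ is square integrable. It therefore has no poles, that is, $\omega\in H^0(Y,\Omega_Y^n)$.

For a rational $n$-form $\theta$ on $Y$, set
$$
\tau(\theta)=\frac1r\Tr_{\C(Y)/\C(X)}(\theta/\omega)\in\C(X).
$$
The value of $\tau(\theta)$ at a general point $x$ is the mean of $\theta/\omega$ over $\pi^{-1}(x)$. The map $\tau$ is $\C(X)$-linear, and $\tau(\omega)=1$.

\begin{lem}\label{trace}
(1) $\tau$ maps $\pi_*\Omega^n_Y$ into $\oo_X$. Hence it is a left inverse of the map $\oo_X\to\pi_*\Omega_Y^n$ given by $\omega$.

(2) For every $\eta\in H^0(Y,\Omega_Y^{n-1})$, the formula $v_\eta(h)=\tau(\pi^*dh\wedge\eta)$ defines an element $v_\eta\in\Lie B$.

(3) For every $\theta\in H^0(Y,\Omega^n_Y)$, the function $\tau(\theta)$ is the constant $\frac1r\,i^{n^2}\int_Y\theta\wedge\bar\omega$.
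\end{lem}
\begin{proof}
(1) Let $D\subset X$ be any prime divisor, and let $\delta\geq0$ be its coefficient in $\Delta$. Outside a closed subset of codimension at least two, $X$ is nonsingular and $\pi$ is finite. So over a small analytic neighbourhood of a general point of $D$, with coordinates in which $D=\{z_1=0\}$, the map $\pi$ is a disjoint union of maps of the form
$$
(z_1,z_2,\dots,z_n)=(w_1^e,w_2,\dots,w_n),\qquad e\geq1.
$$
In each of these charts, $\omega^{\otimes m}=\pi^*\sigma$ shows that
\begin{equation}\label{size}
|\omega/dw|\ \text{ is comparable to }\ |z_1|^{-\delta}\,|w_1|^{e-1}=|z_1|^{1-\delta-1/e}.
\end{equation}
If $\theta$ is a section of $\pi_*\Omega_Y^n$ on an open set meeting $D$, it follows that $\theta/\omega=o(|z_1|^{-1})$ in every chart. The same bound holds for the mean $\tau(\theta)$, which therefore has no pole along $D$. Since $X$ is normal, $\tau(\theta)$ is regular.

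(2) By (1) and the linearity of $\tau$, the map $v_\eta$ is a derivation of $\oo_X$. Let $D$ be a component of $\Delta$, and let $h$ be a local function vanishing on $D$. In the charts above $\pi^*h$ is divisible by $w_1^e$, so $\pi^*dh$ is divisible by $w_1^{e-1}$. Now \eqref{size} gives $v_\eta(h)=O(|z_1|^\delta)$ with $\delta>0$, and so $v_\eta(h)$ vanishes on $D$. Hence $v_\eta$ preserves the ideal of $\lceil\Delta\rceil$.

(3) The function $\tau(\theta)$ is regular on $X$, hence constant, and
\[
i^{n^2}\int_Y\theta\wedge\bar\omega=\int_Y\frac{\theta}{\omega}\,\pi^*\mu=r\int_X\tau(\theta)\,d\mu=r\,\tau(\theta).\qedhere
\]
\end{proof}

\begin{prop}\label{onto}
The homomorphism $\rho\colon B\to A$ is surjective.
\end{prop}
\begin{proof}
It is enough to show that no nonzero $\alpha\in H^0(A,\Omega_A^1)$ annihilates the image of $d\rho$. Put $\alpha_Y=\pi^*f^*\alpha$, and consider the maps
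$$
H^1(A,\oo_A)\xrightarrow{\ f^*\ }H^1(X,\oo_X)\xrightarrow{\ \omega\ }H^1(X,\pi_*\Omega_Y^n)\longrightarrow H^1(Y,\Omega_Y^n).
$$
All three are injective: the first by \ref{alb}, the second by Lemma \ref{trace}(1), and the third because it is the edge map in degree one of the Leray spectral sequence. The composite is pull-back to $Y$ followed by multiplication by $\omega$. Up to sign, it sends the nonzero Dolbeault class of $\bar\alpha$ to the class of $\bar\alpha_Y\wedge\omega$, which is therefore nonzero.

By (H) and complex conjugation, there is $\eta\in H^0(Y,\Omega_Y^{n-1})$ with $\int_Y\alpha_Y\wedge\eta\wedge\bar\omega\neq0$. The identity $\langle\gamma,v_\eta\rangle=\tau(\pi^*\gamma\wedge\eta)$ holds for $\gamma=dh$, and hence by linearity for every K\"ahler differential $\gamma$ on $X$. Taking $\gamma=f^*\alpha$, we obtain from \eqref{diff} and Lemma \ref{trace} that
\[
\langle\alpha,d\rho(v_\eta)\rangle=\tau(\alpha_Y\wedge\eta)=\frac{i^{n^2}}{r}\int_Y\alpha_Y\wedge\eta\wedge\bar\omega\neq0.\qedhere
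\]
\end{proof}

We can now prove \cite[Theorem 4.5]{xu}, which contains Theorem \ref{result}.

\begin{thm}\label{main}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta\sim_\Q0$, and let $f\colon X\to A$ be its Albanese morphism. Then

(1) $B=\Aut^0(X,\lceil\Delta\rceil)$ is an abelian variety of dimension $q=h^1(X,\oo_X)$, and $\rho\colon B\to A$ is an isogeny.

(2) $f$ is a $B$-equivariant homogeneous fibration onto $A=B/G$, where $G=\ker\rho$. Every homogeneous fibration of $X$ over a quotient of $B$ by a finite subgroup is isomorphic to $f$.

(3) $G$ acts on the normal variety $F=f^{-1}(0)$, and there are isomorphisms $X\cong B\times^GF$ and $B\times_A(X,\Delta)\cong B\times(F,\Delta|_F)$.
\end{thm}
\begin{proof}
By Proposition \ref{onto} and Lemma \ref{bound}, $\rho$ is surjective and $\dim B\leq q=\dim A$. So $G$ is finite and Lemma \ref{split} applies. Only the assertion about $\Delta$ and the uniqueness in (2) remain.

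A component $D$ of $\Delta$ is $B$-stable, so its inverse image under the \'etale map $B\times F\to X$ is $B\times(D\cap F)$. This completes (3). Let $f'\colon X\to A'$ be a homogeneous fibration with $\dim A'=q$, and write $f'=p\circ f$. Then $p$ is a surjection of abelian varieties of the same dimension, hence finite. Since $p_*\oo_A=f'_*\oo_X=\oo_{A'}$, it is an isomorphism.
\end{proof}

\section{An application and some examples}
The argument is unaffected by a flat twist, and this yields the remaining part of the theorem of Kawamata and Ambro.

\begin{prop}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta\equiv0$. Then $K_X+\Delta\sim_\Q0$.
\end{prop}
\begin{proof}
Subsection \ref{alb} applies to any projective klt pair. A numerically trivial line bundle has a positive power in $\Pic^0(X)$ \cite[Theorem 9.6.3]{kl}. The map $f^*\colon\Pic^0(A)\to\Pic^0(X)$ is onto, because its differential is, and $\Pic^0(A)$ is divisible. So there are $m>0$ and $P\in\Pic^0(A)$ such that
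$$
\oo_X(m(K_X+\Delta))\otimes f^*P^{\otimes m}
$$
is a trivial line bundle. Let $\sigma$ be a generator. Give $P$ a flat hermitian metric, and use it to define $\mu$ as in \ref{measure}. The hermitian bundle $P$ is isomorphic to each of its translates. By \eqref{equiv}, $b^*\mu$ is again a constant multiple of $\mu$ for $b\in B$. So $\mu$ is $B$-invariant and Lemma \ref{bound} holds.

In Section 4, let $\beta$ take values in $f^*P$. Let $\omega$, $\theta$ and $\eta$ take values in $P_Y=\pi^*f^*P$, and identify $\overline{P_Y}$ with $P_Y^{-1}$ by the metric. Then $\theta/\omega$ is still a function, and the proof of Lemma \ref{trace} is unchanged. Statement (H) also holds with coefficients in $P_Y$. Indeed, $H^1(Y,\Omega_Y^n\otimes P_Y)$ is dual to $H^{n-1}(Y,P_Y^{-1})$, which is conjugate to $H^0(Y,\Omega_Y^{n-1}\otimes P_Y)$ by Hodge symmetry for unitary flat bundles. Thus Proposition \ref{onto} holds, and $\rho$ is an isogeny of abelian varieties.

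Fix $x\in X^\circ$, and let $o\colon B\to X^\circ$ be the orbit map $b\mapsto bx$. The differentials at $x$ of the elements of $B$ trivialize $o^*\Omega^n_{X^\circ}$. Hence $\sigma$ trivializes $o^*f^*P^{\otimes m}\cong\rho^*P^{\otimes m}$. The dual isogeny $\rho^*$ has finite kernel, so $P$ is torsion, and so is $K_X+\Delta$.
\end{proof}

The coefficients of the boundary enter the proof in two separate ways, and both are necessary.

\begin{exam}
\emph{Effectivity of $\Delta$ makes the trace regular.} Let $X$ be the blow-up of an abelian surface at a point, with exceptional curve $E$, and allow $\Delta=-E$. Then $K_X+\Delta\sim0$ and $\mu$ is finite. We may take $Y=X$, with $\omega$ a holomorphic two-form vanishing along $E$. Now $\tau(\theta)=\theta/\omega$ can have a pole along $E$. Accordingly $\Aut^0(X)$ is trivial, although $q=2$.
\end{exam}

\begin{exam}
\emph{The klt condition makes $\mu$ finite and $\omega$ holomorphic.} For the log canonical pair $(\PP^1,\{0\}+\{\infty\})$ we have $\omega=dz/z$ and $\mu(\PP^1)=\infty$. Here $B=\mathbb G_m$ and $q=0$, so Lemma \ref{bound} fails. Proposition \ref{onto} also fails in the log canonical case: by \cite{bfpt}, two general Albanese fibres of a log canonical variety with trivial canonical class need not even be birational.
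\end{exam}

\end{document}
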